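\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\D{\mathcal D}
\def\ve{\varepsilon}
\def\vf{\varphi}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On small cuspidal eigenvalues]
{On the number of small cuspidal eigenvalues of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otal and Rosas conjectured that a non-compact hyperbolic surface of finite area
and genus $g\ge2$ has at most $2g-3$ cuspidal eigenvalues in $(0,1/4]$.
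We prove this for all surfaces with one cusp.
For any number of cusps, we prove it unless two cusps are cut off
by a closed geodesic of length less than $4\arcosh\pi$.
We also show that the analogous statement for Riemannian metrics is false.
In each genus $g\ge2$, there are metrics with hyperbolic cusps
and arbitrarily many cuspidal eigenvalues
below the bottom of the spectrum of the universal cover.
\end{abstract}

\maketitle

\section{Introduction}

The number of small eigenvalues of a surface is limited by its topology.
Let $S$ be obtained from a closed orientable surface of genus $g\ge2$
by removing a set $P$ of $n$ points.
Otal and Rosas \cite{OR} proved that a complete hyperbolic metric of finite area on $S$
has at most $-\chi(S)=2g-2+n$ eigenvalues in $[0,1/4]$, counted with multiplicity.
Ballmann, Matthiesen, and Mondal \cite{BMM1,BMM2} showed that curvature plays no role here.
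Every complete Riemannian metric on $S$ has at most $-\chi(S)$ eigenvalues in $[0,\Lambda(S)]$,
where the \emph{analytic systole} $\Lambda(S)$ is the infimum
of the first Dirichlet eigenvalues of embedded discs and annuli.
This invariant is at least the bottom $\lambda_0(\tilde S)$
of the spectrum of the universal cover, and it is studied in detail in \cite{BMM3}.

Assume now that $n\ge1$ and that the ends of $S$ are hyperbolic cusps.
A square integrable eigenfunction is a \emph{cusp form}
if its mean over every sufficiently short closed horocycle is zero.
Its eigenvalue is then called \emph{cuspidal}.
For hyperbolic $S$, let $N^c(S)$ be the dimension of the space spanned
by the cusp forms with eigenvalue in $(0,1/4]$.
Since constants are not cusp forms, the theorem of Otal and Rosas gives
\begin{equation}\label{trivial}
  N^c(S)\le 2g-3+n.
\end{equation}
There is good reason to expect that the cusps do not contribute.
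Huxley \cite{Hu} and Otal \cite{Ot} showed that there are no small cusp forms
in genus zero and one,
and Otal \cite{Ot} showed that the cusp forms of any single eigenvalue in $(0,1/4]$
span a space of dimension at most $2g-3$.
In \cite{OR}, Otal and Rosas conjectured that
\begin{equation}\label{conj}
  N^c(S)\le 2g-3.
\end{equation}
Mondal \cite{Mo} confirmed \eqref{conj} near certain boundary strata of moduli space.
With the conjecture in view, Ballmann, Mondal, and Polymerakis \cite{BMP}
recently extended the bound $-\chi(S)$ to pseudo-Laplacians.
To our knowledge, there has been no type $(g,n)$ with $g\ge2$ and $n\ge1$
for which \eqref{conj} was known for all surfaces.
We refer to \cite{BMM4} for a survey of the subject.

\subsection{Statement of main results}
We identify $P$ with the set of cusps.
Say that two distinct cusps of a hyperbolic surface are \emph{close}
if they bound a pair of pants together with a simple closed geodesic
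of length less than $4\arcosh\pi=7.24\ldots$

\begin{thm}\label{main1}
Let $S$ be a complete hyperbolic surface of finite area,
with genus $g\ge2$ and $n\ge1$ cusps.
If $Q$ is a set of cusps of $S$, no two of which are close, then
\[ N^c(S)\le 2g-3+n-|Q|. \]
In particular, the Otal--Rosas conjecture holds for all surfaces without close cusps.
\end{thm}

The hypothesis allows $S$ to have arbitrarily short closed geodesics.
For every type $(g,n)$, there are surfaces without close cusps
which have the maximal number $2g-2+n$ of small eigenvalues:
pinch a pants decomposition in which no pair of pants contains two cusps.
For $n=1$, the hypothesis is void.

\begin{cor}\label{onecusp}
Every hyperbolic surface of finite area with genus $g\ge2$ and one cusp
has at most $2g-3$ cuspidal eigenvalues in $(0,1/4]$.
\end{cor}

Since a cusp is close to at most $19$ others,
Theorem \ref{main1} improves \eqref{trivial} for every surface.

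\begin{cor}\label{all}
For all $S$ as in Theorem \ref{main1}, we have
\[ N^c(S)\le 2g-3+\lfloor 19n/20\rfloor. \]
\end{cor}

The results quoted above on the total number of small eigenvalues
and on cuspidal multiplicities are proved by way of the topology of nodal domains.
The geometry enters only through a lower bound for the first eigenvalue of discs and annuli.
One might therefore expect that \eqref{conj} holds for all metrics with hyperbolic cusps,
with $\Lambda(S)$ or $\lambda_0(\tilde S)$ in place of $1/4$.
Our second result shows that, in this generality, the genus gives no bound at all.

\begin{thm}\label{main2}
For all $g\ge2$ and $k\ge1$, the surface $S$ of genus $g$ with $2k$ punctures
carries a complete Riemannian metric of finite area, hyperbolic outside a compact set,
with $k+1$ distinct cuspidal eigenvalues in $(0,\lambda_0(\tilde S))$.
\end{thm}

\begin{rem}
We do not settle \eqref{conj} for hyperbolic surfaces with close cusps.
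By Theorem \ref{main2}, a proof in that case has to use more of the geometry
of the compact part of $S$ than the value of $\lambda_0(\tilde S)$ or $\Lambda(S)$.
\end{rem}

\subsection{Main problems and arguments}
To prove Theorem \ref{main1}, one would like to run the argument of Otal and Rosas
on the surface $M=S\cup Q$, in which the cusps from $Q$ are filled in.
There are two obstacles.

The first is that a nodal domain of a sum of cusp forms with different eigenvalues
may lie in a disc of $M$ and still surround many cusps.
Such a domain need not have first eigenvalue above $1/4$.
Each cusp which it surrounds costs $2\pi$ in the linear isoperimetric inequality.
We show that this loss is recovered when a horoball of area $\pi$
is removed from each cusp in $Q$.
The removal produces a boundary term in Cheeger's inequality,
which we absorb by means of the Fourier expansion in the horoball.
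The use of Cheeger's inequality with a boundary term for cusp forms
goes back to Huxley \cite{Hu}.

The second obstacle is that this leads to the bound $2g-2$, and one dimension remains to be gained.
To that end, we add to the Dirichlet integral $\pi$ times the squared means
over the horocycles of length $\pi$.
The resulting operator is a softened version of the pseudo-Laplacians of \cite{CV}.
It has the cusp forms among its eigenfunctions,
and it has at most $-\chi(M)$ small eigenvalues.
On the other hand, the added term is weak enough that the ground state is not a cusp form.
Our isoperimetric estimate needs horocycles of length at least $\pi$,
and our estimate of the ground state needs length at most $\pi$.

For Theorem \ref{main2}, we start from a small eigenfunction $\vf$ on a closed surface
and place concentrated masses, nearly in resonance with $\vf$, next to its nodal line.
They act like point interactions, compare \cite{AGHH},
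and split the eigenvalue of $\vf$ into $k+1$ eigenvalues.
Two punctures next to each mass keep the new eigenvalues below $\lambda_0(\tilde S)$.
Lighter masses next to the punctures
then steer all $k+1$ nodal lines through all the punctures.

\subsection{Structure of the article}
Section \ref{secii} contains the isoperimetric estimates.
The modified Laplacian is introduced in Section \ref{secci},
where we count its small eigenvalues.
In Section \ref{secgs}, we discuss its ground state and prove Theorem \ref{main1}.
Section \ref{secex}, which is independent of Sections \ref{secii}--\ref{secgs},
is devoted to Theorem \ref{main2}.
Some remarks and questions follow in Section \ref{secr}.
Appendix \ref{app} supplies the topological argument in the form in which we use it.

\section{Isoperimetric inequalities}\label{secii}

In Sections \ref{secii}--\ref{secgs}, $S$ is a hyperbolic surface as in Theorem \ref{main1}.
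We write $|F|$ and $|\partial F|$ for the area and the boundary length of a domain $F$.

Given a cusp $p$, represent $S$ as a quotient of the upper half plane
such that $p$ corresponds to $\infty$, with stabilizer generated by $z\mapsto z+1$.
Let $H_p(a)$ be the image of $\{y>1/a\}$ in $S$.
We call $H_p(a)$ \emph{embedded} if $\{y>1/a\}/\Z$ injects into $S$.
Its area is then $a$.

It is well known that $H_p(4)$ is embedded; see \cite{Ad}.
Indeed, if a covering transformation $A$ has lower left entry $c\ne0$,
then the numbers $\tr A+jc$, $j\in\Z$, are traces of covering transformations.
They avoid $(-2,2)$, and hence $|c|\ge4$.

\begin{lem}\label{close}
Distinct cusps $p,q$ are close if and only if $H_p(2\pi)$ meets $H_q(2\pi)$.
Each cusp is close to at most $19$ others.
\end{lem}

\begin{proof}
A simple geodesic from $p$ to $q$ determines a pair of pants with cusps $p$ and $q$,
and conversely.
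Since $g>0$, the third boundary component is a closed geodesic, of length $\ell$, say.
Let $d$ be the length of the part of the geodesic between
the disjoint horoballs $H_p(1)$ and $H_q(1)$.
The group of the pair of pants is generated by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-e^d&1\end{smallmatrix}\right)$.
The trace of their product gives $2\cosh(\ell/2)=e^d-2$, that is,
\[ e^{d/2}=2\cosh(\ell/4). \]
A shortest segment from $H_p(1)$ to $H_q(1)$ extends to a simple geodesic,
and $H_p(a)$ meets $H_q(a)$ if and only if its length satisfies $e^{d/2}<a$.
This proves the first claim.
It also shows that the $H_q(2)$ are pairwise disjoint.

With $p$ at $\infty$ as above, let $q$ be close to $p$.
Then $H_q(2)$ has a lift of Euclidean diameter $2e^{-d}>1/(2\pi^2)$.
Base points of disjoint horoballs of this size are more than $1/(2\pi^2)$ apart.
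Hence there are fewer than $2\pi^2<20$ of them modulo $\Z$.
\end{proof}

From now on, we fix a non-empty set $Q$ of cusps, no two of which are close, and put
\[ M=S\cup Q,\qquad H_p=H_p(\pi),\qquad S_0=S\setminus\bigcup_{p\in Q}\bar H_p. \]
The closed horoballs $\bar H_p$, $p\in Q$, are embedded and pairwise disjoint.
The $H_p(2\pi)$ are pairwise disjoint as well.
In contrast to the large cusps condition of Brooks \cite{Br}, they need not be embedded.

\begin{lem}\label{hole}
Let $D\subseteq M$ be a closed disc with smooth boundary $\partial D\subseteq S_0$
which contains $k$ points of $Q$. Then
\[ |\partial D|+|D|\ge2\pi k. \]
\end{lem}

\begin{proof}
We may assume that $k\ge1$.
Then $D\setminus Q$ is incompressible in $S$.
It lifts isometrically to the covering $Y\to S$ which belongs to its fundamental group,
and $Y$ is a plane with $k$ punctures.
These are cusps of $Y$, which we identify with the points of $D\cap Q$.
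For the rest of the proof, horoballs are taken in $Y$.
The $H_p(2\pi)$ are pairwise disjoint, since their images in $S$ are.

We claim that they are embedded in $Y$.
If $H_p(2\pi)$ is not embedded,
then the largest embedded $H_p(a)$ has $a<2\pi$, and its boundary touches itself.
The geodesic perpendicular to the boundary at such a point is simple,
runs from $p$ to $p$, and lies in $H_p(2\pi)$.
It bounds a monogon in the plane.
If this monogon contains $j$ punctures in its interior,
then its area is $2\pi j-\pi$, by the Gauss--Bonnet formula.
Choose $p$ and the monogon such that $j$ is minimal.
For each of the $j$ punctures $q$, the horoball $H_q(2\pi)$ misses $H_p(2\pi)$
and therefore lies in the monogon.
It is embedded, by the minimality of $j$.
Hence the monogon has area at least $2\pi j$, a contradiction.

On $A_p=H_p(2\pi)\setminus H_p$, let $\ell=1/y\in[\pi,2\pi)$ be the length of the horocycles
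and $\nu$ their unit normal in the direction of increasing $\ell$.
The vector field
\[ Z=\frac{2\pi-\ell}{\ell}\,\nu \]
has length at most one and divergence $-1$.
Its flux through $\partial H_p$ is $\pi$, and it vanishes for $\ell=2\pi$.
Since $D$ contains $\bar H_p$, the divergence theorem on $D\cap A_p$ yields
\[ \pi-|D\cap A_p|\le|\partial D\cap A_p|. \]
Together with $|H_p|=\pi$, this shows that each $H_p(2\pi)$
contributes at least $2\pi$ to $|\partial D|+|D|$.
\end{proof}

We call a compact and connected subsurface $F\subseteq M$ with smooth boundary
\emph{essential} if the image of $\pi_1(F)$ in $\pi_1(M)$ is not cyclic.

\begin{prop}\label{iso}
If a compact and connected subsurface $F\subseteq S_0$ with smooth boundary
is not essential, then $|\partial F|\ge|F|$.
\end{prop}

\begin{proof}
Recall that a compact and connected surface $F'$ of curvature $-1$
with non-empty smooth boundary satisfies
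\begin{equation}\label{bz}
  |\partial F'|\ge|F'|+2\pi\min\{\chi(F'),0\};
\end{equation}
see \cite[\S2]{BZ} or \cite[Section 2]{BMM3}.

Let $\hat F$ be the union of $F$ and those components $D_i$ of $M\setminus\mathring F$
which are closed discs.
Then $\hat F$ is incompressible in $M$, and $\pi_1(F)$ surjects onto $\pi_1(\hat F)$.
Hence $\hat F$ is a disc or an annulus.
Let $k_i$ be the number of points of $Q$ in $D_i$.
We apply \eqref{bz} to the complement in $\hat F$ of small horoballs about these points
and let the horoballs shrink. This gives
\[ |\partial\hat F|\ge|\hat F|-2\pi\sum k_i. \]
By Lemma \ref{hole}, we conclude that
\[ |\partial F|-|F|=|\partial\hat F|-|\hat F|+\sum(|\partial D_i|+|D_i|)\ge0. \qedhere \]
\end{proof}

\section{A modified Laplacian}\label{secci}

Let $\D(u)=\int|\nabla u|^2$ be the Dirichlet integral.
We indicate a smaller domain of integration by a subscript.
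On $H_p$, we use the coordinates $x\in\R/\Z$ and $y>1/\pi$.
For $u\in H^1(S)$, set
\begin{equation}\label{form}
  \bar u_p=\int_0^1u(x,1/\pi)\,dx
  \quad\text{and}\quad
  \D^Q(u)=\D(u)+\pi\sum_{p\in Q}\bar u_p^2.
\end{equation}
The form $\D^Q$ is closed on $H^1(S)$.
Denote by $\Delta^Q$ the associated self-adjoint operator in $L^2(S)$.
Since $\D^Q\ge\D$, its spectrum below $1/4$ is discrete.
Its eigenfunctions are smooth away from the horocycles $\partial H_p$.
A function $u\in H^1(S)$ with $\bar u_p=0$ for all $p\in Q$ is an eigenfunction of $\Delta^Q$
if and only if it is an eigenfunction of the Laplacian, with the same eigenvalue.
This applies to cusp forms.

\begin{lem}\label{cusp}
For $u\in H^1(S)$ and $p\in Q$, we have
\[ \int_{H_p}\Big(|\nabla u|^2-\frac14u^2\Big)+\pi\bar u_p^2\ge\frac12\int_{\part H_p}u^2, \]
with equality only if $u$ vanishes on $H_p$.
\end{lem}

\begin{proof}
Write $u=u_0(y)+w$, where $w$ has mean zero on each horocycle.
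Both sides split accordingly.
The length element of $\partial H_p$ is $\pi\,dx$.
For $u_0$, integration by parts shows that the difference of the two sides is
\[ \int_{1/\pi}^\infty\Big((u_0')^2-\frac{u_0^2}{4y^2}\Big)dy+\frac\pi2\bar u_p^2
   =\int_{1/\pi}^\infty\Big(u_0'-\frac{u_0}{2y}\Big)^2dy. \]
This holds for compactly supported functions and hence, by density, in general.
The right hand side vanishes only for multiples of $\sqrt y$,
and $\sqrt y$ is not in $L^2(H_p)$.

For $w$, we use Wirtinger's inequality and $1/(4y^2)\le\pi^2/4$ to get
\begin{align*}
  \iint\Big(w_x^2+w_y^2-\frac{w^2}{4y^2}\Big)dx\,dy
  &\ge\iint(w_y^2+3\pi^2w^2)\,dx\,dy\\
  &\ge\pi\int_0^1w(x,1/\pi)^2dx+2\pi^2\iint w^2\,dx\,dy.
\end{align*}
This exceeds $\frac12\int_{\partial H_p}w^2$ unless $w=0$.
\end{proof}

\begin{lem}\label{cheeger}
Let $u\in H^1(S)$ be smooth on $S_0$,
and assume that $u$ has a zero on every essential subsurface contained in $S_0$. Then
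\[ \int_{S_0}\Big(|\nabla u|^2-\frac14u^2\Big)\ge-\frac12\int_{\partial S_0}u^2. \]
\end{lem}

\begin{proof}
Let $\eta\ge0$ be a smooth function with compact support in $S_0$.
For regular values $t>0$, the components of $\{\eta u^2\ge t\}$ are compact and not essential.
Proposition \ref{iso} and the coarea formula give
$\int|\nabla(\eta u^2)|\ge\int\eta u^2$.
Now let $\eta$ tend to one, cutting off in thinner and thinner collars of $\partial S_0$
and, with bounded gradient, farther and farther out in the remaining cusps.
We obtain
\[ \int_{S_0}|\nabla u^2|+\int_{\partial S_0}u^2\ge\int_{S_0}u^2. \]
The assertion follows since $|\nabla u^2|\le2|\nabla u|^2+u^2/2$.
\end{proof}

\begin{thm}\label{count}
The operator $\Delta^Q$ has at most $-\chi(M)$ eigenvalues in $[0,1/4]$,
counted with multiplicity.
\end{thm}

\begin{proof}
Otherwise, the corresponding eigenfunctions span a space $E$ of dimension $1-\chi(M)$.
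By Proposition \ref{bu}, some $u\in E\setminus\{0\}$
has a zero on every essential subsurface contained in $S_0$.
Adding the inequalities of Lemmas \ref{cusp} and \ref{cheeger},
we get $\D^Q(u)\ge\|u\|_2^2/4$.
The opposite inequality holds since $u\in E$.
Therefore $u$ is an eigenfunction of $\Delta^Q$ with eigenvalue $1/4$,
and we have equality in Lemma \ref{cusp} for all $p\in Q$.
Thus $u$ vanishes on these horoballs.
In particular, $u$ is an eigenfunction of the Laplacian.
It is then real analytic, and hence $u=0$, a contradiction.
\end{proof}

\section{On the ground state}\label{secgs}

Passing from a cusp form $f$ to $|f|$ increases $\D^Q$,
so the usual argument for the positivity of ground states does not apply.
However, $|f|$ can be improved inside the horoballs by slightly more than is needed.

\begin{prop}\label{ground}
If $f$ is a cusp form with eigenvalue $\lambda\le1/4$,
then the bottom of the spectrum of $\Delta^Q$ is strictly smaller than $\lambda$.
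\end{prop}

\begin{proof}
Let $p\in Q$.
Conformally, $H_p\cup\{p\}$ is a disc,
on which $f$ is bounded and has finite Dirichlet integral.
Put $\psi(x)=f(x,1/\pi)$.
Then $\psi$ has mean zero.
Moreover, $\psi\ne0$.
Otherwise we would have $\D_{H_p}(f)=\lambda\int_{H_p}f^2$,
and $f$ would vanish on $H_p$ by Lemma \ref{cusp}, hence everywhere.

Let $v$ and $\hat v$ be the bounded harmonic functions on $H_p$
with boundary values $\psi$ and $|\psi|$, respectively.
Define
\[ u=\hat v+|f-v|\quad\text{on each $H_p$, $p\in Q$,}\qquad u=|f|\quad\text{elsewhere.} \]
Then $u\in H^1(S)$.
Since $\hat v\ge|v|$, we have $u\ge|f|$.
With respect to the Dirichlet integral,
harmonic functions on a disc are orthogonal to functions which vanish on the boundary.
Therefore
\begin{equation}\label{diff}
  \D_{H_p}(f)-\D_{H_p}(u)=\D_{H_p}(v)-\D_{H_p}(\hat v).
\end{equation}
The classical formula of Douglas, which is easily checked on Fourier series, reads
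\[ \D_{H_p}(v)=\frac\pi2\int_0^1\!\!\int_0^1
   \frac{(\psi(x)-\psi(x'))^2}{\sin^2\pi(x-x')}\,dx\,dx', \]
and likewise for $\hat v$.
Hence the right hand side of \eqref{diff} equals
\[ \pi\int_0^1\!\!\int_0^1
   \frac{|\psi(x)\psi(x')|-\psi(x)\psi(x')}{\sin^2\pi(x-x')}\,dx\,dx'. \]
The numerator is non-negative.
It is positive on an open set, since $\psi$ changes sign.
Replacing the denominator by one, we find that
\[ \D_{H_p}(f)-\D_{H_p}(u)
   >\pi\Big(\int_0^1|\psi|\Big)^2-\pi\Big(\int_0^1\psi\Big)^2=\pi\bar u_p^2. \]
Summation over $p\in Q$ gives
$\D^Q(u)<\D(f)=\lambda\|f\|_2^2\le\lambda\|u\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In view of \eqref{trivial}, we may assume that $Q\ne\emptyset$.
We may also assume that $N^c(S)>0$.
The small cusp forms are eigenfunctions of $\Delta^Q$.
By Proposition \ref{ground}, the bottom of the spectrum of $\Delta^Q$
lies strictly below all their eigenvalues.
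Being less than $1/4$, it is itself an eigenvalue.
Now Theorem \ref{count} gives
\[ N^c(S)+1\le-\chi(M)=2g-2+n-|Q|. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{onecusp} and \ref{all}]
Let $Q$ be a maximal set of cusps, no two of which are close.
Then $|Q|\ge n/20$ by Lemma \ref{close}.
For $n=1$, we have $Q=P$.
\end{proof}

\section{Metrics with many small cusp forms}\label{secex}

In this section, we prove Theorem \ref{main2}.
We work in a fixed conformal class on a closed surface $X$ of genus $g$,
so that $\D$ is fixed and only the area form varies.
For a smooth non-negative area form $\mu\ne0$, an \emph{eigenfunction of $\mu$}
with eigenvalue $\lambda$ is a function $f\ne0$ with
$\D(f,v)=\lambda\int fv\,d\mu$ for all $v\in H^1(X)$.

\subsection{The background}
Endow $X$ with a hyperbolic metric whose first positive eigenvalue is simple and less than $1/100$.
Such metrics are obtained by pinching one separating geodesic \cite{SWY}.
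Denote the area form by $dA_X$.

Choose an arc on which the corresponding eigenfunction changes sign.
Multiply $dA_X$ by a smooth function with values in $[0,1]$
which vanishes near the arc and equals one outside a thin neighborhood of it.
As the neighborhood shrinks, the eigenvalues converge,
and the eigenfunction converges uniformly, by elliptic regularity.
Thus we obtain an area form $\mu_0\le dA_X$ with a simple eigenvalue $\lambda_*\in(0,1/100)$
whose normalized eigenfunction $\vf$ changes sign in a domain where $\mu_0=0$.
There $\vf$ is harmonic and has a regular zero.
Hence there is a disc $U$ with a conformal coordinate $z$, centered at this zero, such that
\[ \mu_0=0\quad\text{and}\quad\vf=\im z\quad\text{on $U$.} \]

For $\lambda$ near $\lambda_*$, the Green's function of $\Delta-\lambda\mu_0$ is of the form
\[ \frac{\vf(z)\vf(z')}{\lambda_*-\lambda}+G_\lambda(z,z'), \]
where $G_\lambda$ is holomorphic in $\lambda$.
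On $U\times U$, we have
\[ G_\lambda(z,z')=-\frac1{2\pi}\log|z-z'|+R_\lambda(z,z'), \]
where $R_\lambda$ is smooth and harmonic in each variable.
Write $G$ and $R$ for these functions at $\lambda=\lambda_*$.

Fix distinct real points $\xi_1,\dots,\xi_k\in U$.
Let $\Gamma$ be the symmetric matrix with entries $R(\xi_j,\xi_j)$ on the diagonal
and $G(\xi_j,\xi_{j'})$ off the diagonal.
Put $\alpha_j=jN$ and $e=(1,\dots,1)^{\mathsf t}$.
For large $N$, the matrix $\diag(\alpha_j)-\Gamma$ has simple spectrum
and eigenvectors close to the standard basis.
Fix $N$ so large that none of its eigenvectors is perpendicular to $e$.
Then every eigenvector of
\[ \mathcal H=\begin{pmatrix}0&-e^{\mathsf t}\\-e&\diag(\alpha_j)-\Gamma\end{pmatrix} \]
has non-zero first entry.
Hence $\mathcal H$ has $k+1$ distinct eigenvalues $t_0,\dots,t_k$,
with eigenvectors $(1,u^i)$.
Fix $T>\max|t_i|$ and set $\theta_l=T+1+l$ for $0\le l\le k$.

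\subsection{Wells}
Fix a smooth, rotationally symmetric probability density with support in the unit disc.
A \emph{well} with center $z_w\in U$, radius $\delta_w$, and mass $m_w$
is the area form $m_w\beta_w$,
where $\beta_w$ is the image of this probability measure under $z\mapsto z_w+\delta_wz$.
Its energy is
\[ I_w=-\frac1{2\pi}\iint\log|z-z'|\,d\beta_w\,d\beta_w
   =\frac1{2\pi}\log\frac1{\delta_w}+\text{const}. \]
We will prescribe $\delta_w$ through $I_w$.

Let $r,\gamma,\ve>0$ be small, and set $L=\frac1{2\pi}\log\frac1\ve$.
The set of punctures is
\[ P=\{\xi_j\pm3r\mid1\le j\le k\}. \]
Let $\tau=(\tau_{p,l})$ be a family of real parameters, where $p\in P$ and $0\le l\le k$.
We use $k$ \emph{principal} wells, indexed by $j$,
and $2k(k+1)$ \emph{auxiliary} wells, indexed by $(p,l)$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 w & z_w & m_w & 1/(\lambda_*m_w)-I_w\\ \hline
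 j & \xi_j+\mathrm i\ve & \ve^2/\lambda_*^2 & \alpha_j\\
 (p,l) & p+\ve(5l+5+\mathrm i\tau_{p,l}) & \gamma\ve^2/(\lambda_*^2L) & L(\theta_l/\gamma-1)
\end{array}
\]
As $\ve\to0$, all radii tend to zero faster than any power of $\ve$.
For $\lambda=\lambda_*+\ve^2t$ with bounded $t$, we have
\begin{equation}\label{detune}
  \frac1{\lambda m_w}-I_w=
  \begin{cases}
   \alpha_j-t+o(1) &\text{if $w=j$,}\\
   L\big((\theta_l-t)/\gamma-1\big)+o(1) &\text{if $w=(p,l)$.}
  \end{cases}
\end{equation}
Put $\mu_\tau=\mu_0+\sum m_w\beta_w$ and $\lambda^+=\lambda_*+\ve^2T$.

Let $B_w$ be the disc about $z_w$ of radius $\rho_w$,
where $\rho_w=r$ for principal wells and $\rho_w=\ve$ for auxiliary wells.
If $r$ is small and $\ve$ is much smaller,
the concentric discs of radius $2\rho_w$ are pairwise disjoint and miss $P$.

\subsection{The universal cover}
Let $S=X\setminus P$, and let $dA_h$ be the area form
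of the complete conformal hyperbolic metric $h$ on $S$.
By the Schwarz lemma, $dA_h\ge dA_X$.
Since $(\tilde S,h)$ is the hyperbolic plane, compactly supported functions on $\tilde S$ satisfy
\begin{equation}\label{hardy}
  \int v^2\,dA_h\le4\D(v).
\end{equation}
Here and below, area forms and their lifts are denoted by the same symbol.

\begin{lem}\label{cover}
There are $r>0$ and $0<\gamma<1/(k+1)$ with the following property.
If $\tau$ ranges over a bounded set and $\ve$ is sufficiently small, then
\[ \lambda^+\int_{\tilde S}v^2\,(d\mu_\tau+\kappa\,dA_h)\le\D(v) \]
for all $v\in C^\infty_c(\tilde S)$
and all smooth $\kappa\colon S\to[0,1]$ which vanish on the discs $B_w$.
\end{lem}

\begin{proof}
Consider one lift $B$ of a disc $B_w$, and let $\bar v$ be the mean of $v$ over $\partial B$.
Let $\psi$ be the Green potential of $\beta_w$ in $B$.
Then
\[ \int v\,d\beta_w-\bar v=\D_B(v,\psi)
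   \quad\text{and}\quad
   \D_B(\psi)=I_w+\frac{\log\rho_w}{2\pi}. \]
By the Poincar\'e inequality, the variance of $v$ with respect to $\beta_w$
is at most $C_0\D_B(v)$, where $C_0$ depends only on the chosen density.
With $J_w=\D_B(\psi)+C_0$, we get
\[ \int_Bv^2\,d\beta_w\le\big(|\bar v|+\sqrt{J_w\D_B(v)}\big)^2. \]
Set $\Theta_w=1/(\lambda^+m_w)-J_w$.
By \eqref{detune},
\begin{equation}\label{theta}
  \Theta_j\ge\frac1{2\pi}\log\frac1r-T-C_0
  \quad\text{and}\quad
  \Theta_{(p,l)}\ge\frac L{2\gamma}
\end{equation}
for small $\ve$.
These numbers are positive if $r$ is small, and then the Schwarz inequality yields
\begin{equation}\label{well}
  \lambda^+m_w\int_Bv^2\,d\beta_w\le\D_B(v)+\bar v^2/\Theta_w.
\end{equation}

Let $\Omega\subseteq\tilde S$ be the complement of all the lifts $B$.
Let $v_1$ be equal to $v$ on $\Omega$ and harmonic on each $B$.
Fourier expansion shows that $\D_B(v_1)$ is at most $5/3$ times
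the Dirichlet integral of $v$ over the annulus between the radii $\rho_w$ and $2\rho_w$.
Hence $\D(v_1)\le3\D_\Omega(v)$.

Define $V\ge0$ on $S$ by letting $V^2$ be the sum of $v_1^2$ over the fibers of $\tilde S\to S$.
Then $\D(V)\le\D(v_1)$, and $\int V^2dA_h\le4\D(v_1)$ by \eqref{hardy}.
The sum of $\bar v^2$ over the lifts of $B_w$
is at most the mean $V_w^2$ of $V^2$ over $\partial B_w$.
We claim that
\begin{equation}\label{trace}
  V_j^2\le C_1\D(v_1)\quad\text{and}\quad V_{(p,l)}^2\le C_1L\,\D(v_1),
\end{equation}
where $C_1$ is independent of $r,\gamma,\tau,\ve$.

For the first inequality, lift $S$ to the unit disc $\tilde X\subseteq\C$.
The lift lies in the complement in $\C$ of two adjacent lifts of $\xi_j\pm3r$.
Comparison with the hyperbolic metric of this twice punctured plane shows that
$dA_h\ge cr^{-2}dx\,dy$ on $B_j$, where $c>0$ is independent of $r$.
Now apply the trace inequality on $B_j$, rescaled to the unit disc.
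The second inequality holds since the mean of $V^2$ over a circle of radius $\ve$
is at most a constant times $L\|V\|^2_{H^1(X)}$.

Finally, $d\mu_0+\kappa\,dA_h$ is at most $2\,dA_h$ and vanishes on the $B_w$.
Its contribution to the left hand side of the asserted inequality
is therefore at most $8\lambda^+\D(v_1)\le\D(v_1)/12$.
By \eqref{theta} and \eqref{trace}, we may choose $r$ and $\gamma$ so small that
$\sum_wV_w^2/\Theta_w\le\D(v_1)/4$.
Summing \eqref{well} over all $B$, we find that the left hand side is at most
\[ \sum_B\D_B(v)+\tfrac13\D(v_1)\le\D(v). \qedhere \]
\end{proof}

We fix $r$ and $\gamma$ as in Lemma \ref{cover}.

\subsection{The eigenfunctions}
For $p\in P$ and $0\le i\le k$, set
\begin{equation}\label{phi}
  \Phi_{p,i}(\tau)=\Big(1-\sum_l\frac\gamma{\theta_l-t_i}\Big)^{-1}
  \Big(\sum_jG(p,\xi_j)u^i_j+\sum_l\frac{\gamma\,\tau_{p,l}}{\theta_l-t_i}\Big).
\end{equation}
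The Cauchy matrix $(1/(\theta_l-t_i))$ is invertible.
Hence $\Phi=(\Phi_{p,i})$ is an affine isomorphism of $\R^{2k(k+1)}$.
Let $\mathcal B=\{\tau\mid|\Phi(\tau)|\le1\}$.

\begin{lem}\label{asymp}
For small $\ve$ and $\tau\in\mathcal B$, the form $\mu_\tau$ has simple eigenvalues
\[ \lambda_*+\ve^2(t_i+o(1)),\quad 0\le i\le k. \]
The corresponding eigenfunctions $f_i$ can be normalized by $\int f_i\vf\,d\mu_0=1$.
Then $f_i(p)/\ve\to\Phi_{p,i}(\tau)$ as $\ve\to0$, for all $p\in P$.
The limits are uniform in $\tau$.
\end{lem}

\begin{proof}
Let $\lambda=\lambda_*+\ve^2t$, where $t\in\C$ and $|t|\le T$.
Given an eigenfunction $f$, put $s_w=\lambda m_wf\in L^2(\beta_w)$ and $a=\int f\vf\,d\mu_0$.
Then
\begin{equation}\label{rep}
  f=a\vf+\sum_wG_\lambda(s_w\beta_w),
\end{equation}
and the eigenvalue equation is equivalent to the system
\begin{equation}\label{system}
  -\ve^2ta=\sum_w\int\vf s_w\,d\beta_w,\qquad
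  \frac{s_w}{\lambda m_w}=a\vf+\sum_{w'}G_\lambda(s_{w'}\beta_{w'}),
\end{equation}
where the second equation is in $L^2(\beta_w)$.

Write $s_w=q_w+s'_w$, where $q_w$ is constant and $s'_w$ has mean zero.
The kernel $G_\lambda$ defines operators $L^2(\beta_{w'})\to L^2(\beta_w)$.
After subtracting a suitable constant from the kernel,
each of them is bounded independently of $\ve$.
For $w=w'$, this follows by rescaling.
For $w\ne w'$, it holds since the radii are much smaller than the distances of the wells.
Let $\delta=\max\delta_w$.
Since $m_w=O(\ve^2)$, the mean zero parts of the second equation in \eqref{system}
determine $s'$ by a Neumann series, with
\[ \|s'\|=O(\ve^2)(|q|+\delta|a|). \]
What remains is a square system for $(a,q)$, holomorphic in $t$.
By the mean value property, it reads
\begin{align*}
  -\ve^2ta&=\sum_wq_w\im z_w+O(\delta\|s'\|),\\
  \Big(\frac1{\lambda m_w}-I_w\Big)q_w
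  &=a\im z_w+R_\lambda(z_w,z_w)q_w\\
  &\qquad+\sum_{w'\ne w}G_\lambda(z_w,z_{w'})q_{w'}+O(\|s'\|).
\end{align*}

Substitute $q_j=\ve u_j$ and $q_{(p,l)}=\ve\omega_{p,l}/L$.
Divide the first equation by $\ve^2$ and the others by $\ve$.
We have $G_\lambda(z_w,z_{w'})=L+O(1)$ for two auxiliary wells at the same puncture,
and $G_\lambda(z_w,z_{w'})$ is bounded for all other pairs.
By \eqref{detune}, the coefficients converge, uniformly in $t$ and $\tau$, to those of
\begin{align*}
  \mathcal H(a,u)&=t(a,u),\\
  \frac{\theta_l-t}\gamma\,\omega_{p,l}&=a\tau_{p,l}+\Psi_p,
  \quad\text{where}\quad
  \Psi_p=\sum_jG(p,\xi_j)u_j+\sum_l\omega_{p,l}.
\end{align*}
This system is block triangular.
The block belonging to $\omega$ is invertible,
since $|\theta_l-t|\ge1$ and $\gamma(k+1)<1$.
Hence its determinant has simple zeros at the $t_i$ and no other zeros in $|t|\le T$.

By the theorem of Hurwitz, the determinant of the exact system has a simple zero near each $t_i$.
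It is real, since eigenvalues of $\mu_\tau$ are real.
The kernel is one-dimensional and converges to the kernel of the limit system at $t_i$.
We may therefore normalize by $a=1$.
Since $\vf(p)=0$ and $G_\lambda(p,z_{(p,l)})=L+O(1)$,
we infer from \eqref{rep} that $f_i(p)/\ve\to\Psi_p$.
Solving the limit system for $\Psi_p$ gives \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $\ve$ so small that Lemmas \ref{cover} and \ref{asymp} apply on $\mathcal B$,
that the $k+1$ eigenvalues lie in $(0,\lambda^+)\subseteq(0,1/100)$,
and that the map $\tau\mapsto(f_i(p)/\ve)$ is within distance $1/4$ of $\Phi$.

For $p\in P$, choose a horoball $C_p=\{y>y_0\}$ of $h$ which lies in $U$
and misses all the $B_w$, for all $\tau\in\mathcal B$.
Choose a smooth positive area form $dA_0\le dA_h$ on $X$
which is rotationally symmetric on the $C_p$.
For small $\eta>0$, let $\kappa_\eta\colon S\to[0,1]$ be smooth,
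with support in the parts $\{y\ge1/\eta\}$ of the $C_p$,
a function of $y$ there, and equal to one for large $y$.
The conformal metric on $S$ with area form
\[ d\mu_{\tau,\eta}=d\mu_\tau+\kappa_\eta\,dA_h+\eta(1-\kappa_\eta)\,dA_0 \]
is smooth and agrees with $h$ outside a compact set.
In particular, it is complete, has finite area, and its spectrum below $1/4$ is discrete.
By Lemma \ref{cover} and \eqref{hardy}, it satisfies
\begin{equation}\label{bottom}
  \lambda_0(\tilde S)\ge(1/\lambda^++4\eta)^{-1}.
\end{equation}

We show next that its eigenvalues and eigenfunctions below $1/100$
converge to those of $\mu_\tau$ as $\eta\to0$.
Put $\mathcal N_\eta(v)=\int v^2\,(d\mu_{\tau,\eta}-d\mu_\tau)$.
Hardy's inequality along the lines $x=\text{const}$, applied to $v(x,y)-v(x,y_0)$, gives
\[ \mathcal N_\eta(v)\le8\D(v)+o(1)\|v\|_{H^1(X)}^2. \]
Since points have capacity zero, it follows that the form domain of the Laplacian is $H^1(X)$.
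By dominated convergence, $\mathcal N_\eta(v)\to0$ for each fixed $v$.

Consider $L^2$-normalized eigenfunctions $f_\eta$ with eigenvalues $\lambda_\eta\le1/100$,
along a sequence for which $\eta\to0$ and $\tau$ converges.
A subsequence converges weakly in $H^1(X)$ to a solution $f$ of the limiting eigenvalue equation.
Testing both equations with $f_\eta-f$ gives
\[ \D(f_\eta-f)=\lambda_\eta\mathcal N_\eta(f_\eta-f)+o(1)
   \le\tfrac8{100}\D(f_\eta-f)+o(1). \]
Hence the convergence is strong, and orthonormality is preserved in the limit.
On the other hand, since $\mu_{\tau,\eta}\ge\mu_\tau$,
each min-max value of $\mu_{\tau,\eta}$ is at most the corresponding one of $\mu_\tau$.
This proves the convergence, uniformly in $\tau\in\mathcal B$.

For small $\eta$, we thus have $k+1$ simple positive eigenvalues,
which lie below $\lambda_0(\tilde S)$ by \eqref{bottom}.
Their eigenfunctions $f_{i,\eta}$, normalized as in Lemma \ref{asymp},
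depend continuously on $\tau$.
Let $\Phi^\eta_{p,i}(\tau)$ be the mean of $f_{i,\eta}/\ve$ over $\partial C_p$.
Since $f_i$ is harmonic on $C_p\cup\{p\}$, this mean tends to $f_i(p)/\ve$.
Hence $|\Phi^\eta-\Phi|\le1/2$ on $\mathcal B$ for small $\eta$.
By Brouwer's theorem, $\Phi^\eta$ has a zero $\tau\in\mathcal B$.

For this $\tau$, consider the rotationally symmetric part of $f_{i,\eta}$ on $C_p$.
It solves the eigenvalue equation, because $\mu_{\tau,\eta}$ is rotationally symmetric there,
and it vanishes on $\partial C_p$.
But $d\mu_{\tau,\eta}\le dA_h$ on $C_p$,
so the Dirichlet spectrum of $C_p$ lies in $[1/4,\infty)$.
Therefore the symmetric part vanishes, and all the $f_{i,\eta}$ are cusp forms.
\end{proof}

\section{Remarks and questions}\label{secr}

\subsection{Sharpness}
Corollary \ref{onecusp} is optimal in genus two.
Take a pair of pants with one cusp and two boundary geodesics of the same small length.
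Attach two isometric one-holed tori such that the reflection exchanging
the two geodesics extends to the whole surface.
Then there is an odd eigenfunction with small eigenvalue,
and odd eigenfunctions are cusp forms.

\subsection{Partially cuspidal eigenfunctions}
The proof of Theorem \ref{main1} uses the vanishing of the constant term only at the cusps in $Q$.
For $Q\ne\emptyset$, the bound $2g-3+n-|Q|$ therefore holds for the span
of all small eigenfunctions with this weaker property.

\subsection{Close cusps}
Some hypothesis on the cusps is needed in Theorem \ref{count}.
Let $n=2$, and pinch a pants decomposition in which one pair of pants contains both cusps.
The remaining $2g-1$ pairs of pants carry disjointly supported functions
with small Rayleigh quotient.
These are not affected by any term added to the Dirichlet integral
within a fixed distance of the two horoballs.
To treat close cusps, one has to use the eigenvalue equation
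to carry the vanishing of the constant terms across the short geodesic.

\subsection{Questions}
1) ({\sc Curvature})
The wells in Section \ref{secex} are regions of large positive curvature.
Does the conclusion of Theorem \ref{main2} fail for negatively curved metrics,
which form the original setting of \cite{OR}?

2) ({\sc Large genus})
What is the maximum of $N^c(S)$ over the hyperbolic surfaces of genus $g$ with one cusp?
We do not know whether $2g-3$ is attained for any $g\ge3$.

\appendix
\section{On the Borsuk--Ulam argument}\label{app}

The following statement is the topological core of \cite{OR} and \cite{BMM1,BMM2},
which in turn build on an idea of S\'evennec \cite{Se}.
We need it for functions which are defined only on a part of the surface,
and we include a proof which requires no regularity of nodal sets.

\begin{prop}\label{bu}
Let $M$ be a closed orientable surface with finitely many punctures and $\chi(M)<0$,
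and let $W\subseteq M$ be open.
Let $E$ be a finite dimensional real vector space with a linear map to $C(W)$.
Assume that, for each $u\in E\setminus\{0\}$,
there is an essential subsurface $F\subseteq W$ on which $u$ has no zero.
Then $\dim E\le-\chi(M)$.
\end{prop}

\begin{proof}
Fix an auxiliary complete hyperbolic metric of finite area on $M$.
Let $F$ be essential, and let $\tilde F$ be a component of its preimage in the hyperbolic plane.
The stabilizer of $\tilde F$ is finitely generated and non-elementary.
Let $C(\tilde F)$ be the interior of the convex hull of its limit set.

If $C(\tilde F)$ meets $C(\tilde F')$,
then the two stabilizers contain hyperbolic elements with crossing axes.
This is because limit sets are perfect
and the pairs of fixed points of hyperbolic elements are dense among the pairs of limit points.
Paths in $\tilde F$ and $\tilde F'$ which are invariant under these elements must intersect.
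Thus disjoint lifts have disjoint hulls.

It follows that the quotient of $C(\tilde F)$ by the stabilizer
embeds in $M$ as an open set $F^*$.
By the Gauss--Bonnet formula, $|F^*|$ is a positive integral multiple of $2\pi$.
The assignment $F\mapsto F^*$ preserves inclusions and disjointness.

Let $u$ belong to the unit sphere of $E$, with respect to some inner product.
In each component $O$ of $\{u\ne0\}$ which contains essential subsurfaces,
choose one, $F_O$, with $|F_O^*|$ maximal.
Any two essential subsurfaces of $O$ lie in a third.
Hence $F^*\subseteq F_O^*$ up to a null set, for all essential $F\subseteq O$.
Therefore
\[ \sigma(u)=\sum_O\operatorname{sign}(u|_O)\,1_{F_O^*}\in L^1(M) \]
is well defined.
The sum is finite, $\sigma(-u)=-\sigma(u)$,
and $\|\sigma(u)\|_1=2\pi j$ for some integer $1\le j\le-\chi(M)$.
Let $A_j$ be the set of $u$ with this value of $j$.

If $u'$ is close to $u$, then it has the same sign as $u$ on each $F_O$.
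Hence $\sigma(u')=\sigma(u)$ almost everywhere on the $F_O^*$.
It follows that $\sigma$ is locally constant on each $A_j$.
Choosing one element from each pair $\pm\sigma$ of values,
we split $A_j$ into two relatively open subsets $A_j^+$ and $A_j^-=-A_j^+$.
For non-empty $A_j$, the function
\[ h_j=\dist(\,\cdot\,,A_j^-)-\dist(\,\cdot\,,A_j^+) \]
is continuous and odd on the sphere, and it has no zero on $A_j$.
Thus we have at most $-\chi(M)$ continuous odd functions without a common zero.
The Borsuk--Ulam theorem gives $\dim E\le-\chi(M)$.
\end{proof}

\begin{thebibliography}{BMM4}

\bibitem[Ad]{Ad}
C. Adams, Maximal cusps, collars, and systoles in hyperbolic surfaces.
\emph{Indiana Univ. Math. J.} 47 (1998).

\bibitem[AGHH]{AGHH}
S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and H. Holden,
\emph{Solvable models in quantum mechanics}. Springer, 1988.

\bibitem[BMM1]{BMM1}
W. Ballmann, H. Matthiesen, and S. Mondal, Small eigenvalues of closed surfaces.
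\emph{J. Differential Geom.} 103 (2016).

\bibitem[BMM2]{BMM2}
W. Ballmann, H. Matthiesen, and S. Mondal, Small eigenvalues of surfaces of finite type.
\emph{Compos. Math.} 153 (2017).

\bibitem[BMM3]{BMM3}
W. Ballmann, H. Matthiesen, and S. Mondal,
On the analytic systole of Riemannian surfaces of finite type.
\emph{Geom. Funct. Anal.} 27 (2017); arXiv:1611.00925.

\bibitem[BMM4]{BMM4}
W. Ballmann, H. Matthiesen, and S. Mondal,
Small eigenvalues of surfaces -- old and new. arXiv:1710.00021.

\bibitem[BMP]{BMP}
W. Ballmann, S. Mondal, and P. Polymerakis,
Small eigenvalues of pseudo-Laplacians. arXiv:2512.19248.

\bibitem[Br]{Br}
R. Brooks, Platonic surfaces. \emph{Comment. Math. Helv.} 74 (1999).

\bibitem[BZ]{BZ}
Yu. D. Burago and V. A. Zalgaller, \emph{Geometric inequalities}. Springer, 1988.

\bibitem[CV]{CV}
Y. Colin de Verdi\`ere, Pseudo-laplaciens II. \emph{Ann. Inst. Fourier} 33 (1983).

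\bibitem[Hu]{Hu}
M. N. Huxley, Cheeger's inequality with a boundary term.
\emph{Comment. Math. Helv.} 58 (1983).

\bibitem[Mo]{Mo}
S. Mondal, On topological upper-bounds on the number of small cuspidal eigenvalues.
arXiv:1406.1076.

\bibitem[Ot]{Ot}
J.-P. Otal, Three topological properties of small eigenfunctions on hyperbolic surfaces.
In: \emph{Geometry and dynamics of groups and spaces}, Progr. Math. 265, Birkh\"auser, 2008.

\bibitem[OR]{OR}
J.-P. Otal and E. Rosas, Pour toute surface hyperbolique de genre $g$, $\lambda_{2g-2}>1/4$.
\emph{Duke Math. J.} 150 (2009).

\bibitem[SWY]{SWY}
R. Schoen, S. Wolpert, and S.-T. Yau,
Geometric bounds on the low eigenvalues of a compact surface.
In: \emph{Geometry of the Laplace operator}, Proc. Sympos. Pure Math. 36, 1980.

\bibitem[Se]{Se}
B. S\'evennec, Multiplicity of the second Schr\"odinger eigenvalue on closed surfaces.
\emph{Math. Ann.} 324 (2002).

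\end{thebibliography}

\end{document}
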